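\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\slc}{\mathfrak{sl}_5}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\aaa}{\mathfrak{a}}

\title[Degenerate Verma modules for $E(5,10)$]{Degenerate Verma modules for $E(5,10)$ via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular vectors in finite Verma modules over the linearly compact Lie superalgebra $E(5,10)$ were classified by Cantarini, Caselli and Kac with the help of a computer. We give a short proof of their theorem which can be checked by hand. A singular vector is carried through ten odd reflections and five localizations, and is determined by the set of steps at which it behaves exceptionally. Exactly thirteen sets occur, one for each type of singular vector. We also obtain compact formulas for the vectors of degree 4, 7 and 11.
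\end{abstract}

\maketitle

\section{Introduction}

The Lie superalgebra $\g=E(5,10)$ is one of the five exceptional members of Kac's list of infinite-dimensional simple linearly compact Lie superalgebras \cite{K}. It has a $\Z$-grading of depth 2 with $\g_0\cong\slc$, and every dominant weight $\mu$ of $\slc$ gives rise to a finite Verma module $M(\mu)$. The singular vectors of these modules describe the morphisms between them and decide which of them are degenerate, i.e., reducible.

Kac and Rudakov \cite{KR} found three series of singular vectors of degree 1 and conjectured that these account for all degenerate modules. Rudakov \cite{R} completed the classification in degree 1 and constructed vectors of degrees 2 to 5. Degrees 2 and 3 were settled by Cantarini and Caselli \cite{CC}, and Brilli \cite{B} bounded the degree by 12. (The preprint \cite{Z} announces a proof of the conjecture, but it rests on the bound 4 for the degree, which does not hold.) The full classification is due to Cantarini, Caselli and Kac \cite{CCK}, who discovered two further vectors, of degrees 7 and 11.

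The proof in \cite{CCK} first bounds the degree by means of Rudakov's theorem on $S_5$-modules \cite{R0}. It then treats the remaining degrees by solving large linear systems, partly by computer, and it relies on \cite{R}, \cite{CC} and a duality theorem. The recent classifications for $E(4,4)$ and $E(3,8)$ \cite{CCK44,CCK38} also combine a bound on the degree with computer calculations.

In the present paper we prove the whole classification (Theorem \ref{main}) by one argument which treats all degrees together. It uses neither a computer nor any of the results just mentioned.

The idea is to deform the grading of $\g$ so that the fifteen basis vectors of $\g_{<0}$ become positive one at a time, and to follow a singular vector $w$ along the way. When an odd basis vector becomes positive, we multiply by it. When an even one does, we divide by it in a localized module. At the end we reach a module in which only one line of highest weight vectors is available. A step can be exceptional only if the current weight satisfies an explicit linear condition (Section \ref{refl}). These conditions leave thirteen possibilities for the set of exceptional steps, and each possibility allows at most one vector, up to a scalar, for given weights (Section \ref{list}). In Section \ref{constr} we show that all thirteen occur. The vectors of degrees 7 and 11 need no direct verification: they lie in the kernel of a morphism of degree 1, and our list shows that this kernel contains nothing of lower degree.

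Both kinds of steps come from the finite-dimensional theory. Odd reflections are a standard tool there; see \cite{PS}, and \cite{H} for recent work on their relation to morphisms of Verma modules. Localization at a root vector is taken from \cite{M}. Passing to the quotient by the original module is the construction behind Arkhipov's twisting functors \cite{A}, which were studied for classical Lie superalgebras in \cite{CM}. Our computation at an even step is a one-variable analogue of those in \cite{R0}, and we use leading terms as in \cite{CC}. To our knowledge, these two kinds of steps have not been combined before in the study of $E(5,10)$.

\section{Preliminaries}\label{prel}

The even part of $\g=E(5,10)$ is the Lie algebra of divergence-free vector fields in $x_1,\dots,x_5$, and its odd part is the space of closed two-forms. Vector fields act on forms by Lie derivative. Writing $\de_i=\de/\de x_i$ and $d_{ij}=dx_i\wedge dx_j$, the bracket of two forms is determined by
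\[
[Pd_{ij},Qd_{kl}]=\sum_{t=1}^5\varepsilon_{ijklt}\,PQ\,\de_t,
\]
where $\varepsilon_{ijklt}$ is the sign of the permutation $(i,j,k,l,t)$, and is zero if an index is repeated. The grading is defined by $\deg x_i=2$, $\deg\de_i=-2$, $\deg d_{ij}=-1$. We work with polynomial coefficients, so that $\g=\bigoplus_{j\geq-2}\g_j$. This does not affect Verma modules, since each of their vectors is killed by all elements of sufficiently high degree.

We have $\g_{-2}=\langle\de_i\rangle$, $\g_{-1}=\langle d_{ij}\rangle$ and $\g_0\cong\slc$. Let
\[
\g_-=\g_{-2}\oplus\g_{-1},\qquad \g_+=\bigoplus_{j>0}\g_j,\qquad \n=\langle x_a\de_b~|~a<b\rangle\subset\g_0 .
\]
The subspace $\g_{-2}$ is central in $\g_-$. We recall from \cite{CK} that $\g_1$ generates $\g_+$ and is an irreducible $\g_0$-module with lowest weight vector $Z=x_5d_{45}$. The only non-zero brackets of $Z$ with the elements $d_{ij}=-d_{ji}$ are given by
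\begin{equation}\label{Z}
[Z,d_{12}]=x_5\de_3,\qquad [Z,d_{23}]=x_5\de_1,\qquad [Z,d_{31}]=x_5\de_2 .
\end{equation}

We use two notations for the weights of $\slc$. Let $e_i$ be the weight of $x_i$. Square brackets denote
\[
\nu=[\nu_1,\dots,\nu_5]=\nu_1e_1+\dots+\nu_5e_5,\qquad [1,1,1,1,1]=0 .
\]
Round brackets denote the coordinates $(\nu_1-\nu_2,\dots,\nu_4-\nu_5)$ with respect to the fundamental weights. Thus $\wt(d_{ij})=e_i+e_j$, $\wt(\de_i)=-e_i$, and $\nu$ is dominant if $\nu_1\geq\dots\geq\nu_5$. The irreducible $\slc$-module with dominant highest weight $\mu$ is denoted by $F(\mu)$, and its highest weight vector by $v_\mu$.

We shall need the usual models of two families of these modules. Let $x_a\de_b$, for $a\neq b$, act on polynomials in $x_i,f_i,g_i$ ($1\leq i\leq5$) as
\[
x_a\frac{\de}{\de x_b}-f_b\frac{\de}{\de f_a}-g_b\frac{\de}{\de g_a},
\]
and put $f_{ij}=g_if_j-g_jf_i$. Then:
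\begin{itemize}
\item $F(m,0,0,n)$ is the component of bidegree $(m,n)$ of $\C[x,f]/(\sum_i x_if_i)$, with highest weight vector $x_1^mf_5^n$;
\item $F(0,0,m,n)$ is spanned by the products of $m$ factors $f_{ij}$ and $n$ factors $f_i$, with highest weight vector $f_{45}^mf_5^n$.
\end{itemize}
In \cite{CCK} the elements $f_i$ and $f_{ij}$ are called $x_i^*$ and $x_{ij}^*$.

\section{Verma modules and morphisms}

Let $\g_+$ act by zero on $F(\mu)$. The \emph{finite Verma module} with highest weight $\mu$ is
\[
M(\mu)=U(\g)\otimes_{U(\g_0\oplus\g_+)}F(\mu)\cong U_-\otimes F(\mu),\qquad U_-=U(\g_-).
\]
We grade it by giving $F(\mu)$ degree 0 and letting $\g_j$ lower degrees by $j$.

\begin{definition}
A \emph{singular vector} of $M(\mu)$ is a non-zero homogeneous weight vector of positive degree which is killed by $\n$ and by $\g_1$.
\end{definition}

A singular vector is killed by all of $\g_+$. For a vector killed by $\n$, being killed by $\g_1$ is the same as being killed by $Z$.

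The singular vectors $w\in M(\mu)$ of weight $\lambda$ and degree $d$ correspond to the non-zero morphisms $\varphi:M(\lambda)\to M(\mu)$ of degree $d$, through the rule $\varphi(u\otimes v_\lambda)=uw$. (We disregard the parity of morphisms.) The module $M(\mu)$ is degenerate exactly when it has a singular vector. Indeed, a singular vector generates a proper submodule. Conversely, a non-zero proper submodule contains a non-zero vector killed by $\n+\g_+$, and this vector cannot lie in $F(\mu)$.

Let $V$ be a direct sum of finite-dimensional $\slc$-modules, for instance $U_-$. The \emph{leading term} of $w\in V\otimes F(\mu)$ is the element $u\in V$ such that $u\otimes v_\mu$ is the component of $w$ in $V\otimes\C v_\mu$, with respect to the weight decomposition of $F(\mu)$. The following lemma is well known and holds in the same way for $\mathfrak{sl}_4$.

\begin{lemma}\label{lead}
A non-zero weight vector $w\in V\otimes F(\mu)$ killed by $\n$ has a non-zero leading term.
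\end{lemma}

\begin{proof}
Write $w=\sum u_i\otimes v_i$, where the $u_i$ are linearly independent and the $v_i$ are non-zero weight vectors. The equation $\n w=0$ shows that any $v_i$ of maximal weight is killed by $\n$. Such a $v_i$ is a multiple of $v_\mu$.
\end{proof}

\section{Reflections of a singular vector}\label{refl}

We fix the regular dominant Cartan element
\[
\tau=18x_1\de_1-4x_3\de_3-6x_4\de_4-8x_5\de_5\in\g_0 .
\]
Every integer $s$ defines a new grading of $\g$, in which an element $X\in\g_j$ with $[\tau,X]=aX$ has degree $a+sj$. The element $d_{ij}$ has degree zero for $s=\tau_i+\tau_j$, and $\de_i$ has degree zero for $s=-\tau_i/2$, where $\tau_i$ is the coefficient of $x_i\de_i$ in $\tau$. These fifteen values are distinct. We call them $s_1>\dots>s_{15}$ and call the corresponding elements $y_1,\dots,y_{15}$. They are shown in Table \ref{steps}, whose last two columns are explained before and in Corollary \ref{rules}.

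\begin{table}[ht]
\[
\begin{array}{r|c|r|c|l}
k&y_k&s_k&\rho^{(k-1)}&\text{condition on }\kappa=\kappa^{(k-1)}\\ \hline
1&d_{12}&18&[0,0,0,0,0]&\kappa_3=\kappa_4=\kappa_5\\
2&d_{13}&14&[1,1,0,0,0]&\kappa_2+1=\kappa_4=\kappa_5\\
3&d_{14}&12&[2,1,1,0,0]&\kappa_2+1=\kappa_3+1=\kappa_5\\
4&d_{15}&10&[3,1,1,1,0]&\kappa_2=\kappa_3=\kappa_4\\
5&\de_5&4&[4,1,1,1,1]&\kappa=[-3,0,0,0,-1]\\
6&\de_4&3&[4,1,1,1,2]&\kappa=[-3,0,0,-1,-1]\\
7&\de_3&2&[4,1,1,2,2]&\kappa=[-3,0,-1,-1,-1]\\
8&\de_2&0&[4,1,2,2,2]&\kappa=[-2,0,0,0,0]\\
9&d_{23}&-4&[4,2,2,2,2]&\kappa_1+2=\kappa_4=\kappa_5\\
10&d_{24}&-6&[4,3,3,2,2]&\kappa_1+2=\kappa_3+1=\kappa_5\\
11&d_{25}&-8&[4,4,3,3,2]&\kappa_1+1=\kappa_3=\kappa_4\\
12&\de_1&-9&[4,5,3,3,3]&\kappa=[-2,-2,0,0,0]\\
13&d_{34}&-10&[5,5,3,3,3]&\kappa_1+2=\kappa_2+2=\kappa_5\\
14&d_{35}&-12&[5,5,4,4,3]&\kappa_1+1=\kappa_2+1=\kappa_4\\
15&d_{45}&-14&[5,5,5,4,4]&\kappa_1=\kappa_2=\kappa_3
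\end{array}
\]
\caption{The fifteen steps.}\label{steps}
\end{table}

Let $\deg_k$ be the grading given by $s=s_k$, and let $\uu_k$ be the sum of its positive components. We set
\[
\aaa_0=\n+\g_+,\qquad \aaa_k=\uu_k+\C y_k\quad(1\leq k\leq15).
\]

\begin{lemma}\label{chain}
For $1\leq k\leq 15$ we have $[y_k,\uu_k]\subseteq\uu_k\subseteq\aaa_{k-1}$, and $\aaa_{k-1}$ contains every $X\in\g_+$ with $\deg_kX=0$. Moreover, $\n\subset\aaa_k$ for all $k$, and $\g_-\subset\aaa_{15}$.
\end{lemma}

\begin{proof}
We have $\deg_ky_k=0$, $\uu_k\cap\g_-=\langle y_1,\dots,y_{k-1}\rangle$ and $\uu_k\cap\g_0=\n$. For $k>1$ and a $\tau$-eigenvector $X\in\g_j$ with $j>0$, we have $\deg_{k-1}X>\deg_kX$. All the statements follow from these facts.
\end{proof}

Next we construct the modules in which the reflected vectors will lie. Let $\de$ be one of the $\de_r$. Since $\ad\de$ is locally nilpotent on $U(\g)$, the powers of $\de$ form an Ore set (cf.\ \cite[\S4]{M}). Hence, if $\de$ acts injectively on a $\g$-module $P$, the localization $P[\de^{-1}]$ is a $\g$-module containing $P$. Iterating the identity $X\de^{-1}=\de^{-1}X+\de^{-1}[\de,X]\de^{-1}$ gives
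\begin{equation}\label{comm}
X\de^{-n}=\sum_{j\geq0}\binom{n+j-1}{j}\de^{-n-j}(\ad\de)^j(X)\qquad(X\in\g,\ n\geq1).
\end{equation}

Fix a dominant weight $\mu$ and define
\[
M_0=M(\mu),\qquad
M_k=\begin{cases}M_{k-1}&\text{if $y_k$ is odd},\\ M_{k-1}[y_k^{-1}]/M_{k-1}&\text{if $y_k$ is even}.\end{cases}
\]
By the Poincar\'e--Birkhoff--Witt theorem and induction on $k$, the module $M_k$ has a basis consisting of the elements
\begin{equation}\label{basis}
\de_1^{a_1}\cdots\de_5^{a_5}\,d_I\otimes v .
\end{equation}
Here $d_I$ is an ordered product of $|I|$ distinct elements $d_{ij}$ with $i<j$, and $v$ runs over a weight basis of $F(\mu)$. The exponent $a_r$ is negative if $\de_r\in\{y_1,\dots,y_k\}$ and non-negative otherwise. In particular, $M_{k-1}$ is free over $\C[y_k]$ when $y_k$ is even, so the definition makes sense. We give the element \eqref{basis} degree $2\sum a_r+|I|$. By \eqref{comm}, $\g_j$ still lowers degrees by $j$, and $\de_r^{-1}$ has weight $e_r$.

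\begin{lemma}\label{last}
For $k\leq4$ and for $k\geq12$ the homogeneous components of $M_k$ are finite-dimensional. The subspace of $M_{15}$ killed by $\g_-$ is the component of degree $0$, and it is isomorphic to $F(\mu)$ as a $\g_0$-module.
\end{lemma}

\begin{proof}
For $k\leq4$ all the exponents $a_r$ are non-negative, and for $k\geq12$ they are all negative. This proves the first statement.

The subspace of $M_{15}$ killed by $\g_{-2}$ is spanned by the elements \eqref{basis} with all $a_r=-1$. As a $\g_-$-module it is $\bigwedge\g_{-1}\otimes F(\mu)$, with $\g_{-1}$ acting by exterior multiplication. So the subspace killed by $\g_-$ is
\[
\de_1^{-1}\cdots\de_5^{-1}\,d_{12}d_{13}\cdots d_{45}\otimes F(\mu).
\]
This is the component of degree 0, and it has the same character as $F(\mu)$.
\end{proof}

\begin{definition}\label{defect}
Let $w\in M(\mu)$ be a singular vector. Starting from $w_0=w$, we define vectors $w_k\in M_k$ and a set $S\subseteq\{y_1,\dots,y_{15}\}$, the \emph{defect set} of $w$, as follows.
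\begin{itemize}
\item Let $y_k$ be odd. If $y_kw_{k-1}\neq0$, we put $w_k=y_kw_{k-1}$. Otherwise we put $w_k=w_{k-1}$ and include $y_k$ in $S$.
\item Let $y_k$ be even, and let $n\geq0$ be the largest integer with $w_{k-1}\in y_k^nM_{k-1}$. We let $w_k$ be the class of $y_k^{-n-1}w_{k-1}$, and include $y_k$ in $S$ if $n>0$.
\end{itemize}
\end{definition}

Each $w_k$ is a non-zero homogeneous weight vector. The next proposition is the key to the classification.

\begin{proposition}\label{key}
The vector $w_k$ is killed by $\aaa_k$ for every $k$. Moreover, if $y_k\in S$ and $\nu=\wt(w_{k-1})$, the following hold.
\begin{enumerate}
\item[(a)] If $y_k=d_{ij}$ and $\{i,j,a,b,c\}=\{1,\dots,5\}$, then $\nu_a=\nu_b=\nu_c$.
\item[(b)] If $y_k=\de_r$, then $\nu=-e_r$ and $n=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector $w_0$ is killed by $\aaa_0$. Assume that $z=w_{k-1}$ is killed by $\aaa_{k-1}$. By Lemma \ref{chain}, $z$ is killed by $\uu_k$, and by every element of $\g_+$ whose weight and degree are a negative multiple of those of $y_k$.

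Let $y_k=d_{ij}$. Since $[y_k,\uu_k]\subseteq\uu_k$ and $y_k^2=0$, in both cases of the definition $w_k$ is killed by $\uu_k$ and by $y_k$. The closed form $X=x_ad_{bc}+x_bd_{ac}\in\g_1$ has weight $-e_i-e_j$, so $Xz=0$. If also $d_{ij}z=0$, then $z$ is killed by
\[
[X,d_{ij}]=\pm(x_a\de_a-x_b\de_b).
\]
This proves (a).

Let $y_k=\de=\de_r$. By \eqref{comm} and $[\de,\uu_k]\subseteq\uu_k$, the vector $\de^{-n-1}z$ is killed by $\uu_k$. Its class is killed by $\de$, because $\de^{-n}z\in M_{k-1}$. Hence $\aaa_kw_k=0$.

Now suppose that $n>0$. For distinct indices $a,b\neq r$ consider the divergence-free vector fields
\[
H=x_r(x_a\de_a-x_b\de_b),\qquad L_m=x_r^m\de_r-mx_r^{m-1}x_a\de_a\quad(m\geq0).
\]
The elements $H,L_2\in\g_2$ have weight $e_r$, and $L_3\in\g_4$ has weight $2e_r$, so all three kill $z$. We have $[\de,H]=x_a\de_a-x_b\de_b$, $[\de,L_m]=mL_{m-1}$ and $L_0=\de$. Also $L_1z=cz$ with $c=\nu_r-\nu_a$. Formula \eqref{comm} now gives
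\begin{align*}
H\,\de^{-n}z&=n(\nu_a-\nu_b)\,\de^{-n-1}z,\\
L_2\,\de^{-n}z&=n(2c+n+1)\,\de^{-n-1}z,\\
L_3\,\de^{-n}z&=n(n+1)(3c+n+2)\,\de^{-n-2}z.
\end{align*}
The left-hand sides lie in $M_{k-1}$. By the maximality of $n$, the vectors $\de^{-n-1}z$ and $\de^{-n-2}z$ do not. Hence the three coefficients vanish, so that $\nu_a=\nu_b$, $c=-1$ and $n=1$. This proves (b).
\end{proof}

To keep track of the weights, put $\gamma_k=e_i+e_j$ if $y_k=d_{ij}$, and $\gamma_k=e_r$ if $y_k=\de_r$. If $w$ has weight $\lambda$, we let
\[
\rho^{(k)}=\gamma_1+\dots+\gamma_k,\qquad
\kappa^{(k)}=\lambda-\sum_{l\leq k,\ y_l\in S}\wt(y_l).
\]
Step $k$ adds $\gamma_k$ to the weight if $y_k\notin S$, and adds $\gamma_k-\wt(y_k)$ if $y_k\in S$. Therefore
\begin{equation}\label{weights}
\wt(w_k)=\kappa^{(k)}+\rho^{(k)} .
\end{equation}

\begin{corollary}\label{rules}
Let $w\in M(\mu)$ be a singular vector of weight $\lambda$ and degree $d$, with defect set $S$.
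\begin{enumerate}
\item[(a)] We have $\lambda=\mu+\sum_{y\in S}\wt(y)$, and $d$ is the number of odd elements of $S$ plus twice the number of even ones.
\item[(b)] If $y_k\in S$, then $\kappa^{(k-1)}$ satisfies the condition in row $k$ of Table \ref{steps}.
\item[(c)] The weight $\kappa^{(k)}+\rho^{(k)}$ is dominant for $k\leq4$ and for $k\geq12$.
\item[(d)] If all singular vectors of weight $\lambda$ and degree $d$ in $M(\mu)$ have defect set $S$, then they are all proportional.
\end{enumerate}
\end{corollary}

\begin{proof}
The vector $w_{15}$ is killed by $\g_-+\n$. By Lemma \ref{last}, it lies on a fixed line of $M_{15}$, of weight $\mu$ and degree 0. Since $\rho^{(15)}=[5,5,5,5,5]=0$, we obtain $\kappa^{(15)}=\mu$. An odd step changes the degree by $1$ and an even step by $-2$, except that these numbers become $0$ and $-4$ for the elements of $S$. This gives (a).

Part (b) is Proposition \ref{key} rewritten by means of \eqref{weights}. Part (c) follows from Lemma \ref{last}, since $\n w_k=0$.

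For (d), note that once $S$ is given, $w_{15}$ is obtained from $w$ by fifteen prescribed linear operations. Given two singular vectors $w,w'$ as in (d), we can rescale $w'$ so that $w_{15}=w'_{15}$. If $w-w'$ were non-zero, it would be a singular vector with defect set $S$ and $(w-w')_{15}=0$, which is impossible.
\end{proof}

\section{The possible defect sets}\label{list}

From this point on, the upper bound is a matter of reading Table \ref{steps}.

\begin{table}[ht]
\[
\begin{array}{l|c|c|l}
\text{type}&\lambda&\mu&S\\ \hline
1_A&(m,n+1,0,0)&(m,n,0,0)&d_{12}\\
1_B&(m+1,0,0,n)&(m,0,0,n+1)&d_{15}\\
1_C&(0,0,m,n)&(0,0,m+1,n)&d_{45}\\
2_{BA}&(m+1,1,0,0)&(m,0,0,1)&d_{12},d_{15}\\
2_{CB}&(1,0,0,n)&(0,0,1,n+1)&d_{15},d_{45}\\
2_{CA}&(0,1,0,0)&(0,0,1,0)&d_{12},d_{45}\\
3_{CBA}&(1,1,0,0)&(0,0,1,1)&d_{12},d_{15},d_{45}\\
4_D&(m+3,0,0,0)&(m,0,0,0)&R\\
4_E&(0,0,0,n)&(0,0,0,n+3)&d_{15},d_{25},d_{35},d_{45}\\
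5_{CD}&(3,0,0,0)&(0,0,1,0)&R,d_{45}\\
5_{EA}&(0,1,0,0)&(0,0,0,3)&d_{12},d_{15},d_{25},d_{35},d_{45}\\
7&(2,0,0,0)&(0,0,0,2)&R,d_{25},d_{35},d_{45}\\
11&(1,0,0,0)&(0,0,0,1)&R,\de_2,d_{23},d_{24},d_{25},d_{35},d_{45}
\end{array}
\]
\caption{The thirteen types. Here $m,n\geq0$, the number in the name of a type is its degree, and $R$ stands for $d_{12},d_{13},d_{14},d_{15}$.}\label{types}
\end{table}

\begin{proposition}\label{upper}
Let $w\in M(\mu)$ be a singular vector of weight $\lambda$ and degree $d$. Then $d$, $\lambda$, $\mu$ and the defect set $S$ are as in one of the rows of Table \ref{types}. Moreover, $w$ is determined by $d$, $\lambda$ and $\mu$ up to a scalar.
\end{proposition}

\begin{proof}
In Table \ref{types} the triple $(d,\lambda,\mu)$ determines the row, so the second statement follows from the first and Corollary \ref{rules}(d).

We prove the first statement. Throughout, $\kappa$ denotes the current value of $\kappa^{(k)}$. It starts at $\lambda$, decreases by $\wt(y)$ at each $y\in S$, and ends at $\mu$. Both $\lambda$ and $\mu$ are dominant, and $S\neq\emptyset$ because $d>0$. We let $p,q,r,t\in\{0,1\}$ record whether $d_{12}$, $d_{15}$, $d_{45}$, $d_{25}$, respectively, belong to $S$.

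\medskip
\noindent\emph{Case 1: $d_{13}\notin S$.} At step 3 we have $\kappa_3=\lambda_3\geq\lambda_5=\kappa_5$, so $d_{14}\notin S$. The conditions for $\de_1,\dots,\de_5,d_{23},d_{24},d_{34}$ all require $\kappa_1-\kappa_5=-2$. Among the remaining elements $d_{12},d_{15},d_{25},d_{35},d_{45}$, only $d_{12}$ lowers $\kappa_1-\kappa_5$, and it does so by 1. Hence $\kappa_1-\kappa_5$ never falls below $-1$, and
\[
S\subseteq\{d_{12},d_{15},d_{25},d_{35},d_{45}\}.
\]

Suppose first that $d_{35}\notin S$. At step 11 we then have $\kappa_1=\mu_1\geq\mu_3=\kappa_3$, so $d_{25}\notin S$. Write $\lambda=(a_1,a_2,a_3,a_4)$. Then $\mu=(a_1-q,a_2-p,a_3+r,a_4+q)$, and rows 1, 4 and 15 of Table \ref{steps} read
\begin{align*}
p=1&\ \Rightarrow\ a_3=a_4=0,\\
q=1&\ \Rightarrow\ a_2=p,\ a_3=0,\\
r=1&\ \Rightarrow\ a_1=q,\ a_2=p.
\end{align*}
The seven non-zero values of $(p,q,r)$ give the first seven rows of Table \ref{types}.

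Suppose now that $d_{35}\in S$. Row 14 says that $\mu_1+1=\mu_2+1=\mu_4+r$. Hence $r=1$ and $\mu=[0,0,0,0,-n]$ for some $n\geq0$, so that
\[
\lambda=[p+q,\ p+t,\ 1,\ 1,\ 2+q+t-n].
\]
The second and third coordinates of the dominant weight $\kappa^{(2)}+\rho^{(2)}$ are $t+1$ and $2$, so $t=1$. The dominance of $\lambda$ then gives $q=1$ and $n\geq3$. If $p=0$ we obtain type $4_E$. If $p=1$, row 1 forces $n=3$ and we obtain type $5_{EA}$.

\medskip
\noindent\emph{Case 2: $d_{13}\in S$.} Row 2 says that $\lambda_2-p+1=\lambda_4=\lambda_5$. Hence $p=1$, $\lambda=[m,0,0,0,0]$ for some $m\geq0$, and $w_2=w$. Since $\lambda+e_1+e_4$ is not dominant, Corollary \ref{rules}(c) gives $d_{14}\in S$. Since $\lambda+e_1+e_5$ is not dominant either, we also have $d_{15}\in S$. Thus
\[
\kappa^{(4)}=[m-3,0,0,0,0].
\]
If $S$ has no further element, we obtain type $4_D$. Otherwise, by Table \ref{steps}, its next element is $d_{45}$ with $m=3$, or $d_{25}$ with $m=2$, or one of $\de_2,d_{23}$ with $m=1$.

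If $m=3$ we obtain type $5_{CD}$.

If $m=2$, then $\kappa^{(11)}=[-1,-1,0,0,-1]$, so $\de_1,d_{34}\notin S$. The dominance of $\mu$ forces $d_{35},d_{45}\in S$. Hence $\mu=[-1,-1,-1,-1,-3]$, which is type 7.

If $m=1$, then $\kappa^{(8)}=[-2,\epsilon,0,0,0]$, where $\epsilon=1$ if $\de_2\in S$ and $\epsilon=0$ otherwise. By rows 10 and 11, the elements of $S$ among $d_{23},d_{24},d_{25}$ form an initial segment. So $\kappa^{(11)}$ is one of
\begin{gather*}
[-2,\epsilon,0,0,0],\qquad[-2,\epsilon-1,-1,0,0],\\
[-2,\epsilon-2,-1,-1,0],\qquad[-2,\epsilon-3,-1,-1,-1].
\end{gather*}
None of these satisfies row 12, so $\de_1\notin S$ and $\kappa^{(12)}=\kappa^{(11)}$. The weight $\kappa^{(12)}+[5,5,3,3,3]$ is dominant, so $\kappa_1\geq\kappa_2$ and $\kappa_4\geq\kappa_5$. Only the last of the four weights remains, and row 13 then shows that $d_{34}\notin S$. The dominance of $\mu$ forces $d_{35},d_{45}\in S$, and row 14 gives $\epsilon=1$. Hence $\mu=[-2,-2,-2,-2,-3]$, which is type 11.
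\end{proof}

\section{Construction of the singular vectors}\label{constr}

We now show that every row of Table \ref{types} occurs. We write $w[\,\cdot\,]$ for the vector of a given type and $\varphi[\,\cdot\,]$ for the corresponding morphism. We put
\[
D=d_{12}d_{13}d_{14}d_{15},\qquad G=d_{25}d_{35}d_{45}.
\]
Elements $d_{ij}$ with a common index anticommute. Hence $Dd_{1j}=0$ for all $j$, and $d_{i5}G=Gd_{i5}=0$ for $i=2,3,4$.

The vectors in the first proposition are due to Kac and Rudakov \cite{KR,R}. We include the short verification.

\begin{proposition}\label{easy}
The following are singular vectors of the indicated types:
\begin{align*}
w[1_A]&=d_{12}\otimes v_{(m,n,0,0)},&
w[1_B]&=\sum_{j>1}d_{1j}\otimes x_1^mf_jf_5^n,\\
w[1_C]&=\sum_{i<j}d_{ij}\otimes f_{ij}f_{45}^mf_5^n,&
w[4_D]&=D\otimes x_1^m .
\end{align*}
Moreover, for all $u\in U_-$ and $v\in F(0,0,m,n)$,
\begin{equation}\label{C}
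\varphi[1_C](u\otimes v)=\sum_{i<j}ud_{ij}\otimes f_{ij}v .
\end{equation}
\end{proposition}

\begin{proof}
The elements $d_{12}$, $D$ and $\sum_jd_{1j}\otimes f_j$ are $\n$-invariant, and $\sum_{i<j}d_{ij}\otimes f_{ij}$ is $\g_0$-invariant. So the four vectors are killed by $\n$, and \eqref{C} will follow once $w[1_C]$ is known to be singular. It remains to apply $Z$, using \eqref{Z}. We have
\begin{align*}
Zw[1_A]&=x_5\de_3.v_{(m,n,0,0)}=0,\\
Zw[1_B]&=x_5\de_3.(x_1^mf_2f_5^n)-x_5\de_2.(x_1^mf_3f_5^n)=0,\\
Zw[4_D]&=d_{15}d_{14}d_{15}\otimes x_1^m=0.
\end{align*}
Finally, let $v=f_{45}^mf_5^n$ and sum over the cyclic permutations $(a,b,c)$ of $(1,2,3)$. Then
\[
Zw[1_C]=\sum x_5\de_c.(f_{ab}v)=-\sum f_{ab}\Big(f_c\frac{\de v}{\de f_5}+g_c\frac{\de v}{\de g_5}\Big)=0,
\]
because $\sum f_{ab}f_c$ and $\sum f_{ab}g_c$ are determinants with two equal rows.
\end{proof}

Composing with $\varphi[1_A]$ on the right multiplies a singular vector, and hence its leading term, on the left by $d_{12}$. By \eqref{C}, applying $\varphi[1_C]$ multiplies the leading term on the right by $d_{45}$. Consider the vectors
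\begin{equation}\label{comp}
\begin{aligned}
w[2_{BA}]&=d_{12}\,w[1_B],& w[2_{CB}]&=\varphi[1_C](w[1_B]),\\
w[2_{CA}]&=d_{12}\,w[1_C],& w[3_{CBA}]&=\varphi[1_C](w[2_{BA}]),\\
w[5_{CD}]&=\varphi[1_C](w[4_D]),
\end{aligned}
\end{equation}
with the parameters prescribed by Table \ref{types}. Their leading terms are $d_{12}d_{15}$, $d_{15}d_{45}$, $d_{12}d_{45}$, $d_{12}d_{15}d_{45}$ and $Dd_{45}$, respectively. So they are non-zero, and therefore singular.

The remaining vectors lie in the modules $M(0,0,0,n)$. We recover them from their leading terms by means of the operator
\[
N=\sum_{a=1}^4\ad(x_a\de_5)\otimes f_a\qquad\text{on }U_-\otimes\C[f].
\]

\begin{lemma}\label{theta}
Let $u\in U_-$ be a vector of weight $\nu$ which commutes with $x_1\de_2$, $x_2\de_3$, $x_3\de_4$ and $x_5\de_4$. Let $l=\nu_5-\nu_4$. Then, for $n\geq l$, the vector
\[
\Theta_n(u)=\sum_{j=0}^l\frac{1}{j!}\,N^j(u\otimes f_5^{n-j})\in M(0,0,0,n)
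\]
is killed by $\n$ and has leading term $u$.
\end{lemma}

\begin{proof}
Since $u$ is a lowest weight vector of weight $-l$ for the subalgebra $\mathfrak{sl}_2$ generated by $x_4\de_5$ and $x_5\de_4$, we have $(\ad x_4\de_5)^{l+1}u=0$. The operator $N$ commutes with the subalgebra $\mathfrak{sl}_4$ acting on the first four indices. So every $N^j(u\otimes1)$ is killed by $x_1\de_2$, $x_2\de_3$ and $x_3\de_4$. For $j=l+1$ its leading term, the coefficient of $f_4^{l+1}$, is zero. Hence $N^{l+1}(u\otimes1)=0$ by Lemma \ref{lead} for $\mathfrak{sl}_4$.

Thus $\Theta_n(u)=f_5^n\exp(N/f_5)(u\otimes1)$. As the operators $\ad(x_a\de_5)$ commute, this vector is also killed by $x_4\de_5$, which acts as $\ad(x_4\de_5)-f_5\,\de/\de f_4$.
\end{proof}

We apply the lemma to the elements
\[
u_4=d_{15}G,\qquad u_7=DG,\qquad u_{11}=DYG,
\]
where
\[
Y=\de_1\de_5+\de_2d_{23}d_{24}+\de_3d_{23}d_{34}+\de_4d_{24}d_{34}.
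\]
They are non-zero by the Poincar\'e--Birkhoff--Witt theorem. Their weights are $[1,1,1,1,4]$, $[4,2,2,2,4]$ and $[4,3,3,3,4]$, so that $l=3,2,1$, respectively.

\begin{lemma}\label{us}
The elements $u_4,u_7,u_{11}$ commute with $x_1\de_2$, $x_2\de_3$, $x_3\de_4$ and $x_5\de_4$.
\end{lemma}

\begin{proof}
The elements $d_{15}$ and $D$ commute with all four operators. The element $G$ commutes with the last three, and $[x_1\de_2,G]=d_{15}d_{35}d_{45}$. Since $d_{15}^2=Dd_{15}=0$, this settles $u_4$ and $u_7$.

We have $[d_{15},d_{23}]=-\de_4$, $[d_{15},d_{24}]=\de_3$ and $[d_{15},d_{34}]=-\de_2$, whence
\[
Y=\de_1\de_5-[d_{15},d_{23}d_{24}d_{34}].
\]
It follows that $Y$ commutes with $x_2\de_3$, $x_3\de_4$ and $d_{15}$. In particular, $DY[x_1\de_2,G]=0$. Using $[d_{23},d_{14}]=\de_5$ and $[d_{25},d_{34}]=\de_1$, we find
\begin{align*}
[x_1\de_2,Y]&=d_{13}(\de_2d_{24}+\de_3d_{34})+d_{14}(\de_4d_{34}-\de_2d_{23}),\\
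[x_5\de_4,Y]&=(\de_2d_{23}-\de_4d_{34})d_{25}+(\de_3d_{23}+\de_4d_{24})d_{35}.
\end{align*}
Hence $D[x_1\de_2,Y]=0$ and $[x_5\de_4,Y]G=0$, which settles $u_{11}$.
\end{proof}

\begin{proposition}\label{hard}
The following are singular vectors of the indicated types:
\begin{align*}
w[4_E]&=\Theta_{n+3}(u_4),& w[5_{EA}]&=d_{12}\,\Theta_3(u_4),\\
w[7]&=\Theta_2(u_7),& w[11]&=\Theta_1(u_{11}).
\end{align*}
\end{proposition}

\begin{proof}
Let $w$ be one of $w[4_E]$, $w[7]$, $w[11]$, and let $M(0,0,0,h)$ be the module containing it. Thus $h\geq3$, $h=2$ or $h=1$, respectively. By Lemmas \ref{theta} and \ref{us}, $w$ is non-zero and killed by $\n$, and it has the weight and degree stated in Table \ref{types}.

Let $K$ be the kernel of $\varphi[1_C]:M(0,0,0,h)\to M(0,0,1,h)$. The vector $\varphi[1_C](w)$ is killed by $\n$, and its leading term vanishes because $Gd_{45}=0$. By Lemma \ref{lead}, $w\in K$.

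Let $K_e$ be the non-zero component of lowest degree of the graded submodule $K$. It is killed by $\g_1$, and $e>0$ because $\varphi[1_C]\neq0$. So $K_e$ contains a singular vector. By Proposition \ref{upper}, the only singular vectors of $M(0,0,0,h)$ of degree less than $\deg w$ are the multiples of $w[1_B]$ and, if $h=1$, of $w[2_{BA}]$. These do not lie in $K$, since their images are the non-zero vectors $w[2_{CB}]$ and $w[3_{CBA}]$. Hence $e=\deg w$. Thus $w\in K_e$, and $w$ is singular.

Finally, $w[5_{EA}]$ is the image of $w[1_A]\in M(0,0,0,0)$ under $\varphi[4_E]$. Its leading term is $d_{12}d_{15}G\neq0$, so it is singular as well.
\end{proof}

\begin{remark}
In \cite{CCK} the vectors $w[4_E]$, $w[7]$ and $w[11]$ are written out monomial by monomial. Their leading terms there are $u_4$, $u_7$ and $-u_{11}$; for the last one, use $d_{25}d_{34}=\de_1-d_{34}d_{25}$. By Lemma \ref{lead} they agree with ours, up to the sign of $w[11]$.
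\end{remark}

\section{Conclusions}

We can now state the classification of Cantarini, Caselli and Kac.

\begin{theorem}\label{main}
Up to non-zero scalars, the singular vectors in finite Verma modules over $E(5,10)$ are exactly those listed below, where $m,n\geq0$. Each vector has the degree indicated by its type and defines the morphism shown beside it.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{type}&\text{singular vector}&\text{morphism}\\ \hline
1_A&d_{12}\otimes v_{(m,n,0,0)}&M(m,n+1,0,0)\to M(m,n,0,0)\\
1_B&\sum_{j>1}d_{1j}\otimes x_1^mf_jf_5^n&M(m+1,0,0,n)\to M(m,0,0,n+1)\\
1_C&\sum_{i<j}d_{ij}\otimes f_{ij}f_{45}^mf_5^n&M(0,0,m,n)\to M(0,0,m+1,n)\\
2_{BA}&\sum_{j>1}d_{12}d_{1j}\otimes x_1^mf_j&M(m+1,1,0,0)\to M(m,0,0,1)\\
2_{CB}&\sum_{j>1,\,k<l}d_{1j}d_{kl}\otimes f_{kl}f_jf_5^n&M(1,0,0,n)\to M(0,0,1,n+1)\\
2_{CA}&\sum_{i<j}d_{12}d_{ij}\otimes f_{ij}&M(0,1,0,0)\to M(0,0,1,0)\\
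3_{CBA}&\sum_{j>1,\,k<l}d_{12}d_{1j}d_{kl}\otimes f_{kl}f_j&M(1,1,0,0)\to M(0,0,1,1)\\
4_D&D\otimes x_1^m&M(m+3,0,0,0)\to M(m,0,0,0)\\
4_E&\Theta_{n+3}(d_{15}G)&M(0,0,0,n)\to M(0,0,0,n+3)\\
5_{CD}&\sum_{1<i<j}Dd_{ij}\otimes f_{ij}&M(3,0,0,0)\to M(0,0,1,0)\\
5_{EA}&d_{12}\,\Theta_3(d_{15}G)&M(0,1,0,0)\to M(0,0,0,3)\\
7&\Theta_2(DG)&M(2,0,0,0)\to M(0,0,0,2)\\
11&\Theta_1(DYG)&M(1,0,0,0)\to M(0,0,0,1)
\end{array}
\]}%
The morphisms whose type carries several letters are the corresponding compositions; for instance, $\varphi[5_{EA}]=\varphi[4_E]\circ\varphi[1_A]$.
\end{theorem}

\begin{proof}
The listed vectors are singular by Proposition \ref{easy}, \eqref{comp} and Proposition \ref{hard}, where the compositions were also identified. By Proposition \ref{upper} there are no others.
\end{proof}

The column of targets gives the statement conjectured in \cite{KR}.

\begin{corollary}
The module $M(\mu)$ is degenerate if and only if $\mu$ equals $(m,n,0,0)$, $(m,0,0,n)$ or $(0,0,m,n)$ for some $m,n\geq0$.
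\end{corollary}

We also recover the exceptional de Rham complexes of \cite{R,CCK}. For $m\geq1$ consider the sequence
\[
\cdots\to M(m,1,0,0)\to M(m,0,0,0)\dashrightarrow M(0,0,0,m)\to M(0,0,1,m)\to\cdots
\]
with the maps $\varphi[1_A]$ on the left and $\varphi[1_C]$ on the right. The dashed arrow is $\varphi[11]$ for $m=1$ and $\varphi[7]$ for $m=2$. For $m\geq3$ it stands for the chain consisting of $\varphi[4_D]$, then $m-3$ maps $\varphi[1_B]$, then $\varphi[4_E]$. For $m=0$ we join $M(0,1,0,0)$ directly to $M(0,0,1,0)$ by $\varphi[2_{CA}]$. All these sequences are complexes, because the source, target and degree of a composition of two consecutive maps never match a row of Theorem \ref{main}.

\end{document}
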